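\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\S}{\mathbb{S}}
\newcommand{\SQ}{\mathcal{Q}}
\newcommand{\SO}{\mathcal{O}}
\newcommand{\Ko}{\mathcal{K}_{osc}}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\p}{\partial}
\newcommand{\IP}[2]{\langle #1, #2\rangle}
\newcommand{\vn}[1]{\lVert #1 \rVert}

\begin{document}

\title{A short proof of the round point theorem for Chen's flow of curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cooper, Wheeler and Wheeler stated that Chen's flow shrinks a closed planar curve with winding number $\omega$ to a round point if a scale-invariant curvature energy is close to its value on an $\omega$-circle.
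For $|\omega|=1$ we give a short proof that quotes nothing about the flow except local existence.
Our hypothesis is weaker and explicit, and the rescaled flow converges exponentially fast with no reparametrisation or moving centre.
For $|\omega|\ge2$ we show that the statement is false, however small the constant.
The reason is that the isoperimetric defect never increases under Chen's flow.
\end{abstract}

\maketitle

\section{Introduction}

Chen's flow $\p_tX=-\Delta^2X$ moves an immersion $X$ by its own biharmonic operator.
It was introduced by Bernard, Wheeler and Wheeler \cite{BWW}, who proved that closed solutions exist for only a finite time, and that surfaces with small tracefree curvature shrink to round points.
For closed planar curves $\gamma:\S\times[0,T)\rightarrow\R^2=\C$, where $\S=\R/\Z$, the equation is
\begin{equation}
\label{CF}
\p_t\gamma=-\gamma_{s^4}=-(k_{ss}-k^3)\nu+3kk_s\tau\,.
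\end{equation}
Here $s$ is arc-length, $\tau=\gamma_s$, $\nu=i\tau$ and $\gamma_{ss}=k\nu$.
We write $L$ for the length, $\ol g$ for the arc-length average of a function $g$, and $\omega=\frac1{2\pi}\int_\gamma k\,ds$ for the winding number.
We assume $\omega\ne0$ and orient the curve so that $\omega\ge1$.
The time $T$ is always maximal.
Two scale-invariant energies will appear:
\[
\SQ=L^3\int_\gamma k_s^2+k^4\,ds\,,\qquad
\Ko=L\int_\gamma(k-\ol k)^2\,ds\,.
\]

The main theorem of Cooper, Wheeler and Wheeler \cite[Theorem 1]{CWW} asserts the following.
If
\begin{equation}
\label{EQcww}
\SQ(0)<16\omega^4\pi^4+\varepsilon_1\,,
\end{equation}
then $L\searrow0$, the curves converge to a point $\SO$, and the rescaling
\begin{equation}
\label{EQresc}
\hat\gamma(u,\hat t)=(4T)^{-\frac14}e^{\hat t}\Big(\gamma(u,T-Te^{-4\hat t})-\SO\Big)
\end{equation}
converges to the unit $\omega$-circle centred at the origin, with $\hat k-\ol{\hat k}$ and all derivatives of $\hat k$ decaying exponentially.
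The constant $\varepsilon_1$ is fixed in the proof of \cite[Proposition 8]{CWW} by asking that $R_0(\varepsilon)<8$ for $\varepsilon<\varepsilon_1$.
The function $R_0$ is a sum of positive terms, one of which exceeds $3\cdot24^{4/3}\varepsilon^{1/3}$, so $\varepsilon_1<10^{-4}$.
The argument in \cite{CWW} rests on a long estimate for $(L^4)''$.
It then bounds in turn the length, curvature, position vector and isoperimetric ratio of $\hat\gamma$.

The closest work to ours is that of Miura and Wheeler \cite{MW}, on the whole family of flows with normal speed $-(k_{ss}+ck^3)$.
For Chen's flow with $\omega=1$, their Theorem 1.3 gives smooth convergence to a circle when $\Ko(0)$ is below an unspecified constant, after rescaling, time-dependent translation and reparametrisation.
They pass to a length-normalised flow and study the quadratic form that linearises the evolution of $\Ko$, drawing on work of Andrews and Wheeler \cite{AW} on the free elastic flow.
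They obtain regularity from the interpolation inequalities of Dziuk, Kuwert and Sch\"atzle \cite{DKS}, and finally return to the original flow.
They also point out \cite[Remark 1.9]{MW} that the Poincar\'e inequalities in \cite{CWW} are incorrect for $\omega\ge2$, and show that $\Ko$ may then increase for a short time \cite[Theorem 1.5]{MW}.
This invalidates the proof in \cite{CWW} for $\omega\ge2$, but does not by itself say whether the curves shrink to a point.

Our proof is shortened by two observations.
Put $r=L/2\pi$ and $\kappa=rk$.
First, one use of the Cauchy--Schwarz inequality collapses all the unfavourable terms in the evolution of $\Ko$ into a single square, the average of $(\kappa^3-1)^2$.
There is then no linearisation to perform and no list of remainders to estimate.
Second, $\gamma_u/r$ and $\gamma+r\nu$ are both stationary on a shrinking circle, and near a circle their time derivatives are integrable up to $T$.
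Integrating them shows at once that the length vanishes, where the final point is, and what the rescaled limit is.
We need no blowup criterion and no rescaled equation.

Three ingredients are borrowed.
The use of $\Ko$ as a Lyapunov functional goes back to Wheeler \cite{W13} for curve diffusion, and is central in \cite{AW,MW}.
The fact that closedness makes the first Fourier mode of the curvature quadratically small is from \cite[Section 2]{AW}.
The bound on higher derivatives follows the scheme of \cite{DKS}.
All that we use from these sources is proved below.

\begin{thm}
\label{TMmain}
Let $\gamma:\S\times[0,T)\rightarrow\R^2$ be a Chen flow with $\omega=1$ and
\begin{equation}
\label{EQhyp}
\Ko(0)\le1\,.
\end{equation}
This condition holds whenever $\SQ(0)\le16\pi^4+12\pi^2$, and in particular under \eqref{EQcww}.
Then $T<\infty$, and as $t\nearrow T$ we have $L(t)\searrow0$ and $\gamma(\cdot,t)\rightarrow\SO$ uniformly, for some $\SO\in\R^2$.

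Moreover, there are a diffeomorphism $\gamma_\infty$ from $\S$ onto the unit circle centred at the origin, and constants $\beta>0$ and $C_j$, such that the rescaling \eqref{EQresc} satisfies
\begin{equation}
\label{EQconv}
\vn{\hat\gamma(\cdot,\hat t)-\gamma_\infty}_{C^j(\S)}
+\vn{\p_{\hat s}^j(\hat k-1)}_\infty\le C_je^{-\beta\hat t}
\qquad\text{for all $j\ge0$ and $\hat t\ge0$.}
\end{equation}
\end{thm}

This contains every assertion of \cite[Theorem 1]{CWW} for $\omega=1$.
The remaining cases of that theorem cannot be proved, because they are false.

\begin{thm}
\label{TMfalse}
For each $\omega\ge2$ and $\varepsilon>0$ there is a Chen flow with winding number $\omega$ and $\SQ(0)<16\omega^4\pi^4+\varepsilon$ whose length and diameter are bounded below on $[0,T)$ by a positive constant.
\end{thm}

The conclusion does survive for $\omega\ge2$ under enough rotational symmetry; see Remark \ref{RKsym}.

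Section \ref{sect:Evolution} contains the evolution equations and our notation.
In Section \ref{sect:Estimates} we show that $\kappa-1$ and its derivatives decay, and in Section \ref{sect:Asymptotics} we deduce Theorem \ref{TMmain}.
Theorem \ref{TMfalse} is proved in Section \ref{sect:Multiple}.

\section{Evolution equations and local existence}
\label{sect:Evolution}

The only result on the flow that we quote is the following.

\begin{thm}[{\cite[Theorem 1]{BWW}}]
\label{TMste}
Each smooth immersion $\gamma_0:\S\rightarrow\R^2$ is the initial data of a unique smooth family of immersions solving \eqref{CF} on a maximal interval $[0,T)$, where $0<T\le\infty$.
\end{thm}

Differentiating $\tau_s=ik\tau$ three more times gives $\tau_{s^4}=-(a+ib)\tau$, where
\[
a=4kk_{ss}+3k_s^2-k^4\,,\qquad b=-k_{sss}+6k^2k_s\,.
\]

\begin{lem}
\label{LMevo}
Along Chen's flow,
\begin{gather}
\p_t\gamma_u=(a+ib)\gamma_u\,,\qquad \p_t\,ds=a\,ds\,,\qquad \p_t\nu=-b\tau\,,
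\label{EQframe}\\
L'=-\int_\gamma k_s^2+k^4\,ds\,,\qquad
\frac{d}{dt}\int_\gamma k^2\,ds=\int_\gamma-2k_{ss}^2-3k^2k_s^2+k^6\,ds\,.
\label{EQLk}
\end{gather}
For $m\ge0$ we have $\p_tk_{s^m}=-k_{s^{m+4}}+P_m$, where $P_m$ is a linear combination of products of $p\ge3$ factors $k_{s^j}$, carrying $m+5-p$ derivatives in total.
\end{lem}

\begin{proof}
The first formula is $\p_t\gamma_u=-|\gamma_u|\tau_{s^4}$.
Its modulus gives $\p_t\,ds=a\,ds$, and so $\p_t\p_s=\p_s\p_t-a\p_s$.
Its argument shows that the tangent angle has time derivative $b$.
Hence $\p_t\nu=-b\tau$ and
\[
k_t=b_s-ak=-k_{s^4}+2k^2k_{ss}+9kk_s^2+k^5\,.
\]
Integration by parts in $\int_\gamma a\,ds$ and $\int_\gamma 2kk_t+ak^2\,ds$ gives \eqref{EQLk}.
The last claim follows by induction from $P_{m+1}=\p_sP_m-ak_{s^{m+1}}$.
\end{proof}

Until the end of the proof of Theorem \ref{TMmain} we take $\omega=1$, and set
\[
r=\frac{L}{2\pi}\,,\qquad x=\frac sr\,,\qquad \kappa=rk\,,\qquad f=\kappa-1\,,\qquad
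\vn{g}^2=\ol{|g|^2}\,,\qquad q=\vn{\kappa_x}^2+\ol{\kappa^4}\,.
\]
At each time $f$ is a $2\pi$-periodic function of $x$ with zero average, and $\p_x^j\kappa=r^{j+1}k_{s^j}$.
For any smooth real function $g$ with this period and zero average,
\begin{equation}
\label{EQtools}
\vn{g}\le\vn{g_x}\,,\qquad
\vn{\p_x^jg}\le\vn{g}^{1-\frac jn}\vn{\p_x^ng}^{\frac jn}\quad(0\le j\le n)\,,\qquad
\vn{g}_\infty^2\le2\pi\vn{g}\vn{g_x}\,.
\end{equation}
The first two follow from Parseval's identity and H\"older's inequality.
For the third, $g$ has a zero, so $2\vn{g}_\infty^2\le\int_0^{2\pi}|(g^2)_x|\,dx$.

In this notation $\Ko=4\pi^2\vn{f}^2$ and $\SQ=16\pi^4q$.
Since $\ol{\kappa^2}=1+\vn{f}^2$,
\[
q\ge\vn{f}^2+(1+\vn{f}^2)^2\ge1+3\vn{f}^2\,.
\]
Thus $\SQ\ge16\pi^4+12\pi^2\Ko$, which proves the claim made after \eqref{EQhyp}.
By \eqref{EQLk},
\begin{equation}
\label{EQr}
r'=-qr^{-3}\le-r^{-3}\,,
\end{equation}
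so $r$ decreases and $T\le r(0)^4/4<\infty$.
Finally, $\vn{\p_x^m\kappa}^2=\frac1{2\pi}r^{2m+1}\int_\gamma k_{s^m}^2\,ds$ gives
\begin{equation}
\label{EQscale}
r^4\frac{d}{dt}\vn{\p_x^m\kappa}^2
=-(2m+1)q\vn{\p_x^m\kappa}^2+\frac{r^{2m+5}}{2\pi}\frac{d}{dt}\int_\gamma k_{s^m}^2\,ds\,.
\end{equation}

\section{Fundamental estimates}
\label{sect:Estimates}

We start with an inequality for a single closed curve.

\begin{lem}
\label{LMstatic}
If $\omega=1$ and $\vn{f}\le\frac16$, then $\vn{f}\le\frac4{15}\vn{f_{xx}}$ and $\vn{\kappa^3-1}\le\frac75\vn{f_{xx}}$.
\end{lem}

\begin{proof}
Let $\phi$ be the primitive of $f$ with zero average.
After a rotation, $\tau=e^{i(x+\phi)}$.
As the curve is closed, $f\tau=-\p_x(\nu+\gamma/r)$ has zero average.
The Fourier coefficients of $f$ of order $\pm1$ therefore have modulus
\[
\Big|\ol{fe^{ix}}\Big|=\Big|\ol{fe^{ix}(1-e^{i\phi})}\Big|\le\vn{f}\vn{\phi}\le\vn{f}^2\,.
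\]
By Parseval's identity,
\begin{equation}
\label{EQgap}
\vn{f_x}^2\ge4\vn{f}^2-6\vn{f}^4\ge\tfrac{15}4\vn{f}^2\,.
\end{equation}
Together with $\vn{f_x}^2\le\vn{f}\vn{f_{xx}}$, this gives $\vn{f}\le\frac4{15}\vn{f_{xx}}$ and $\vn{f_x}\le\frac2{\sqrt{15}}\vn{f_{xx}}$.
Then \eqref{EQtools} yields
\[
\vn{f}_\infty^2\vn{f}\le2\pi\vn{f}^2\vn{f_x}\le\frac{\pi}{9\sqrt{15}}\vn{f_{xx}}\le\frac1{10}\vn{f_{xx}}\,.
\]
Now $\kappa^3-1=f(3+3f+f^2)$ and $0<3+3f+f^2\le4+\frac{13}4f^2$, so
\[
\vn{\kappa^3-1}\le4\vn{f}+\frac{13}4\vn{f}_\infty^2\vn{f}
\le\Big(\frac{16}{15}+\frac{13}{40}\Big)\vn{f_{xx}}\le\frac75\vn{f_{xx}}\,.\qedhere
\]
\end{proof}

Because $(7/5)^2<2$, this is enough to make the oscillation of curvature decrease.

\begin{prop}
\label{PNmono}
Under the hypotheses of Theorem \ref{TMmain}, for all $t\in[0,T)$ we have $\vn{f}<\frac16$ and
\begin{equation}
\label{EQmono}
r^4\frac{d}{dt}\vn{f}^2\le-\frac12\vn{f}^2\,.
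\end{equation}
\end{prop}

\begin{proof}
The Cauchy--Schwarz inequality gives
$q\,\ol{\kappa^2}\ge\ol{\kappa^4}\;\ol{\kappa^2}\ge\big(\ol{\kappa^3}\big)^2\ge2\,\ol{\kappa^3}-1$.
Hence, by \eqref{EQLk} and \eqref{EQscale} with $m=0$,
\[
r^4\frac{d}{dt}\vn{f}^2
=-2\vn{f_{xx}}^2-3\vn{\kappa\kappa_x}^2+\ol{\kappa^6}-q\,\ol{\kappa^2}
\le-2\vn{f_{xx}}^2+\vn{\kappa^3-1}^2\,.
\]
While $\vn{f}\le\frac16$, Lemma \ref{LMstatic} bounds the right hand side by $-\frac1{25}\vn{f_{xx}}^2\le-\frac9{16}\vn{f}^2$.
Initially $\vn{f}\le\frac1{2\pi}<\frac16$, so $\vn{f}$ never reaches $\frac16$.
\end{proof}

From now on $C$ and $C_j$ denote constants that may depend on the initial curve and on the order of differentiation, but not on time.

\begin{prop}
\label{PNdecay}
Under the hypotheses of Theorem \ref{TMmain}, $q$ is bounded and there is a $\beta>0$ such that
\begin{equation}
\label{EQdecay}
\vn{\p_x^jf}_\infty\le C_jr^\beta\qquad\text{for all $j\ge0$ and $t\in[0,T)$.}
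\end{equation}
\end{prop}

\begin{proof}
We first bound the derivatives.
Fix $m\ge1$ and put $n=m+2$.
By Lemma \ref{LMevo},
\[
\frac{d}{dt}\int_\gamma k_{s^m}^2\,ds=-2\int_\gamma k_{s^n}^2\,ds+\int_\gamma k_{s^m}(2P_m+ak_{s^m})\,ds\,.
\]
So \eqref{EQscale} gives
\[
r^4\frac{d}{dt}\vn{\p_x^mf}^2\le-2\vn{\p_x^nf}^2+\ol M\,,
\]
where $M$ is a linear combination of products of $p\ge4$ factors $\p_x^j\kappa$ with $2n+2-p$ derivatives in total.
One factor in each product has order $m$, and the others carry at most $n$ derivatives between them.
Thus no factor has order above $n$, and at most one has order $n$.

Let $\Lambda=\max\{1,\vn{\p_x^nf}^{1/n}\}$.
Since $\vn{f}\le1$, the inequalities \eqref{EQtools} give
\[
\vn{\p_x^j\kappa}\le C\Lambda^j\quad(j\le n)\,,\qquad
\vn{\p_x^j\kappa}_\infty\le C\Lambda^{j+\frac12}\quad(j<n)\,.
\]
In each product, estimate two factors of highest order in $L^2$ and the other $p-2$ in $L^\infty$.
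The resulting power of $\Lambda$ is $2n+2-p+\frac{p-2}2\le2n-1$.
Therefore $\ol M\le C\Lambda^{2n-1}\le\vn{\p_x^nf}^2+C$, and
\[
r^4\frac{d}{dt}\vn{\p_x^mf}^2\le C-\vn{\p_x^nf}^2\le C-\vn{\p_x^mf}^2\,.
\]
It follows that every $\vn{\p_x^mf}$ is bounded on $[0,T)$, and hence so is $q$.

Now put $\beta=1/(8\sup q)$.
By \eqref{EQr} and \eqref{EQmono},
\[
\frac{d}{dt}\big(r^{-4\beta}\vn{f}^2\big)\le r^{-4\beta-4}\Big(4\beta q-\frac12\Big)\vn{f}^2\le0\,,
\]
so $\vn{f}\le Cr^{2\beta}$.
Then $\vn{\p_x^jf}^2\le\vn{f}\vn{\p_x^{2j}f}\le Cr^{2\beta}$ for every $j\ge0$, and the last inequality in \eqref{EQtools} gives \eqref{EQdecay}.
\end{proof}

\section{Contraction to a point and asymptotic behaviour}
\label{sect:Asymptotics}

It remains to integrate \eqref{EQdecay} in time.

\begin{proof}[Proof of Theorem \ref{TMmain}]
Set $z=\gamma_u/r$ and $c=\gamma+r\nu$.
By \eqref{CF}, \eqref{EQframe} and \eqref{EQr}, we have $z_t=r^{-4}Wz$ and $c_t=r^{-3}V$, where
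\begin{align*}
W&=q-\kappa^4+4\kappa\kappa_{xx}+3\kappa_x^2+i(6\kappa^2\kappa_x-\kappa_{xxx})\,,\\
V&=(\kappa^3-q-\kappa_{xx})\nu+(\kappa_{xxx}+3\kappa\kappa_x-6\kappa^2\kappa_x)\tau\,.
\end{align*}
Proposition \ref{PNdecay} shows that $q-1$, $V$ and every $\p_x^jW$ are $O(r^\beta)$, uniformly on $\S\times[0,T)$.
Since $r^{-3}\le-r'$, we also have
\begin{equation}
\label{EQint}
\int_t^Tr^{\sigma-4}\,dt'\le\frac{r(t)^\sigma}{\sigma}\qquad\text{for every $\sigma>0$.}
\end{equation}

\emph{Convergence of $z$ and $c$.}
By \eqref{EQint} and the formula
\begin{equation}
\label{EQz}
z(u,t)=z(u,0)\exp\int_0^tr^{-4}W(u,t')\,dt'\,,
\end{equation}
$|z|$ is bounded above and away from zero.
Suppose that $z$ is bounded in $C^{j-1}(\S)$.
As $\p_u=|z|\p_x$, the derivative $\p_u^jW$ is a combination of the $\p_x^lW$, $l\le j$, whose coefficients involve at most $j-1$ derivatives of $|z|$.
So $\vn{W}_{C^j(\S)}\le C_jr^\beta$, and \eqref{EQz} bounds $z$ in $C^j(\S)$.
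By induction this holds for all $j$.
Integrating $z_t$ and $c_t$ with \eqref{EQint}, we obtain a smooth nowhere vanishing $z_T$ and a continuous $c_T$ such that
\begin{equation}
\label{EQlimits}
\vn{z-z_T}_{C^j(\S)}\le C_jr^\beta\,,\qquad \vn{c-c_T}_\infty\le Cr^{1+\beta}\,,
\end{equation}
and $z\rightarrow z_T$ smoothly and $c\rightarrow c_T$ uniformly as $t\nearrow T$.

\emph{The final point.}
Let $r_T=\lim_{t\nearrow T}r(t)$.
Since $\gamma=c-irz/|z|$ and $\gamma_u=rz$, the maps $\gamma(\cdot,t)$ converge smoothly to a map $\gamma_T$ with $\p_u\gamma_T=r_Tz_T$.
If $r_T>0$ then $\gamma_T$ is an immersion, and Theorem \ref{TMste} continues the flow past $T$.
The continuation is smooth across $T$ because \eqref{CF} expresses all time derivatives in terms of space derivatives.
This contradicts maximality.
So $r_T=0$, and $\gamma_T=c_T$ is a constant, which we call $\SO$.

\emph{The rescaling.}
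Let $\eta=(\gamma-\SO)/r$.
Then $\eta=-iz/|z|+(c-c_T)/r$ and $\eta_u=z$.
By \eqref{EQlimits},
\[
\vn{\eta-\gamma_\infty}_{C^j(\S)}\le C_jr^\beta\,,\qquad\text{where}\quad\gamma_\infty=-iz_T/|z_T|\quad\text{and}\quad\p_u\gamma_\infty=z_T\,.
\]
Thus $\gamma_\infty$ is an immersion into the unit circle with winding number one, that is, a diffeomorphism onto it.

Finally, \eqref{EQr} and $r_T=0$ give $r^4=4\int_t^Tq\,dt'$.
Put $\rho=(4(T-t))^{\frac14}$ and $\mu=r/\rho$.
As $r$ decreases and $1\le q\le1+Cr^\beta$, we have $1\le\mu\le1+Cr^\beta$, and in particular $r\le C\rho$.
At time $t=T-Te^{-4\hat t}$,
\[
\rho=(4T)^{\frac14}e^{-\hat t}\,,\qquad
\hat\gamma=\mu\eta\,,\qquad
\p_{\hat s}^j\hat k=\mu^{-j-1}\p_x^j\kappa\,.
\]
Hence $r^\beta\le Ce^{-\beta\hat t}$, and \eqref{EQconv} follows from the estimate for $\eta$ and \eqref{EQdecay}.
\end{proof}

\section{The multiply-covered case}
\label{sect:Multiple}

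For any winding number, define the signed area and the isoperimetric defect by
\[
A=-\frac12\int_\gamma\IP{\gamma}{\nu}\,ds\,,\qquad D=L^2-4\omega\pi A\,.
\]
The defect is monotone under the curve-shortening flow of convex curves \cite{G83}, and the introduction of \cite{CWW} mentions that it is monotone under Chen's flow given some hypotheses.
In fact none are needed.

\begin{lem}
\label{LMdefect}
Along every closed Chen flow, $D$ is non-increasing.
\end{lem}

\begin{proof}
We have $A'=-\int_\gamma\IP{\gamma_t}{\nu}\,ds=-\int_\gamma k^3\,ds$ and $2\omega\pi=L\ol k$.
So \eqref{EQLk} gives
\[
D'=-2L\int_\gamma k_s^2+k^3(k-\ol k)\,ds
=-2L\int_\gamma k_s^2+\big(k^3-(\ol k)^3\big)(k-\ol k)\,ds\le0\,.\qedhere
\]
\end{proof}

A negative defect is known to force a singularity in the curve diffusion flow \cite{C03} and in several non-local flows \cite{NN,STW}.
We use it in the same spirit.

\begin{proof}[Proof of Theorem \ref{TMfalse}]
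For $0<\delta<1$ and $\theta\in\R/2\omega\pi\Z$, let
\[
h(\theta)=1+\delta\cos(\theta/\omega)\,,\qquad \gamma_0=(h+ih')e^{i\theta}\,.
\]
Then $\gamma_0'=i(h+h'')e^{i\theta}$ and $h+h''=1+\delta(1-\omega^{-2})\cos(\theta/\omega)>0$.
So $\gamma_0$ is a closed immersed curve with winding number $\omega$ and $\IP{\gamma_0}{\nu}=-h$.
It converges smoothly to the unit $\omega$-circle as $\delta\searrow0$, and we fix $\delta$ so small that $\SQ(0)<16\omega^4\pi^4+\varepsilon$.
We compute
\[
L(0)=2\omega\pi\,,\qquad
A(0)=\frac12\int_0^{2\omega\pi}h(h+h'')\,d\theta=\omega\pi\Big(1+\frac{\delta^2}2(1-\omega^{-2})\Big)\,,
\]
and so $D(0)=-2\pi^2\delta^2(\omega^2-1)<0$.

Let $d(t)$ be the diameter of $\gamma(\S,t)$.
The area is translation invariant, so placing the origin on the curve shows that $2A\le Ld$.
Using Lemma \ref{LMdefect} and $L(t)\le L(0)$,
\[
-D(0)\le-D(t)\le4\omega\pi A(t)\le4\omega^2\pi^2d(t)\,.
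\]
Therefore $L(t)\ge2d(t)\ge\delta^2(1-\omega^{-2})$ for all $t\in[0,T)$.
\end{proof}

\begin{rmk}
\label{RKsym}
Symmetry restores the theorem, as it does for curve diffusion \cite{MO}.
Suppose $\omega\ge2$ and $\gamma_0(u+1/\ell)=R\gamma_0(u)$ for a rotation $R$ and an integer $\ell\ge2\omega$.
By uniqueness the flow keeps this symmetry.
Define $r=L/2\omega\pi$, and replace $2\pi$ by $2\omega\pi$ in \eqref{EQscale}.
Then $f$ has zero average and period $2\omega\pi/\ell\le\pi$ in $x$.
So \eqref{EQtools} still holds, and \eqref{EQgap} is replaced by Wirtinger's inequality $\vn{f_x}\ge2\vn{f}$.
The rest of Sections \ref{sect:Estimates} and \ref{sect:Asymptotics} is unchanged.
Since now $\Ko=4\omega^2\pi^2\vn{f}^2$, the conclusions of Theorem \ref{TMmain} hold whenever $\Ko(0)\le\omega^2$, with $\gamma_\infty$ an $\omega$-fold covering of the unit circle.
\end{rmk}

\end{document}
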